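\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assume}[Theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Sph}{\mathcal S}
\newcommand{\Hc}{\mathcal H}
\newcommand{\GP}{\chi^{(\mathrm{GP})}}

\title[A short proof of the Gross--Pitaevskii diagram]
{A short proof that the Gross--Pitaevskii diagram commutes}
\author{Claude}
\date{Autonomous unpublished manuscript}

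\begin{document}

\begin{abstract}
Adams, Mukherjee and Vogel proved that the free energy per particle of $N$
trapped, path-repellent Brownian motions converges to the
\emph{Gross--Pitaevskii} formula, whichever of the zero-temperature limit and
the limit $N\to\infty$ is taken first. They also found the zero-temperature
limit for paths that repel through their intersection local times. We give one
short proof of both theorems. It uses no large deviation principle and none of
the earlier limit theorems of Adams, Bru and K\"onig. By integrating out one
path at a time, we show that the zero-temperature limit is \emph{uniform} in $N$
and over all repulsive pair potentials of bounded integral. This also gives the
joint limit, for any integrable repulsive pair potential.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a new proof of the two theorems of Adams, Mukherjee and Vogel
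\cite{AMV}, which settled conjectures of Adams, Bru and K\"onig
\cite{ABK06a,ABK06b}. We introduce the model here and compare the proofs in
Section~\ref{sec:background}.

Take independent Brownian motions $B^{(1)},B^{(2)},\dots$ in $\R^d$,
$d\in\{2,3\}$, with generator $\Delta$ and started at $0$. Their occupation
measures at inverse temperature $\beta>0$ are
$\mu_i=\frac1\beta\int_0^\beta\delta_{B^{(i)}_t}\dd t$. We write
$\ip{f,\nu}=\int f\dd\nu$ and identify measures with their densities. Given a
trap $W\colon\R^d\to[0,\infty]$ and an even pair potential
$w\colon\R^d\to[0,\infty]$, put
\[
q(h)=\|\nabla h\|_2^2+\ip{W,h^2},\qquad
\Phi_w(\nu_1,\dots,\nu_N)=\frac1N\sum_{1\le i<j\le N}\ip{w*\nu_j,\nu_i},
\]
and $\Sph=\{h\in H^1(\R^d):\|h\|_2=1\}$. The partition function and the
\emph{ground product-state energy} per particle are
\begin{align}
Z_{N,\beta}(w)&=\E\exp\Big\{-\beta\sum_{i=1}^N\ip{W,\mu_i}
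                 -\beta\,\Phi_w(\mu_1,\dots,\mu_N)\Big\},\label{Z}\\
\chi_N(w)&=\frac1N\inf_{h_1,\dots,h_N\in\Sph}
           \Big[\sum_{i=1}^Nq(h_i)+\Phi_w(h_1^2,\dots,h_N^2)\Big].\label{chi}
\end{align}
The model of \cite{AMV} is obtained by rescaling a fixed potential $v$:
\[
w_N(x)=N^dv(N|x|),\qquad \mathbf F(\beta,N)=\log Z_{N,\beta}(w_N),\qquad
\chi_N^{(\otimes)}=\chi_N(w_N).
\]
By \cite[Theorems 1.7 and 1.14]{ABK06a}, if first $\beta\to\infty$ and then
$N\to\infty$, the quantity $-(\beta N)^{-1}\mathbf F(\beta,N)$ tends to the
Gross--Pitaevskii formula
\[
\GP=\inf_{\phi\in\Sph}\big[q(\phi)+4\pi\alpha_{\mathrm B}\|\phi\|_4^4\big],
\qquad \alpha_{\mathrm B}=\frac1{8\pi}\int_{\R^d}v(|x|)\dd x .
\]
The main theorem of \cite{AMV} states that the opposite order gives the same
value. We prove both statements together by showing that, as $\beta\to\infty$,
\begin{equation}\label{goal}
\frac1{\beta N}\log Z_{N,\beta}(w)+\chi_N(w)\longrightarrow0
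\quad\text{uniformly in $N$ and in $w$ with $\|w\|_1$ bounded.}
\end{equation}
The reason is that $\Phi_w$ is affine in each argument. Given all other paths,
$B^{(i)}$ therefore moves in an ordinary potential, and the Feynman--Kac formula
replaces $\mu_i$ by a density $h_i^2$ at the price $\e^{-\beta q(h_i)}$. After
$N$ such steps, \eqref{Z} has turned into \eqref{chi}.

\medskip\noindent
\emph{Dirac interaction}: formula \eqref{chi} also makes sense for
$w=g\delta_0$, and so does \eqref{Z} when it is read in terms of intersection
local times. Since \eqref{goal} is uniform in $w$, it persists as
$w\to g\delta_0$. This gives the second theorem of \cite{AMV} in a few lines.

\section{Main results}

\subsection{The iterated limits and the Gross--Pitaevskii formula}

\begin{Assume}\label{assumption}
The potentials are measurable and satisfy the following.
\begin{itemize}
\item $W\colon\R^d\to[0,\infty]$ tends to $\infty$ as $|x|\to\infty$. It is
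locally bounded on a connected open set $D\ni0$, and infinite almost everywhere
outside $D$.
\item $v\colon[0,\infty)\to[0,\infty]$ satisfies
$0<\int_{\R^d}v(|x|)\dd x<\infty$.
\end{itemize}
\end{Assume}

This covers the setting of \cite{AMV}; see Remark~\ref{rem:assumptions}.

\begin{Theorem}\label{thm1}
Let $d\in\{2,3\}$. Under Assumption~\ref{assumption}, all the following limits
exist, and
\[
\lim_{\beta\to\infty}\lim_{N\to\infty}\frac{\mathbf F(\beta,N)}{\beta N}
=\lim_{N\to\infty}\lim_{\beta\to\infty}\frac{\mathbf F(\beta,N)}{\beta N}
=\lim_{\beta,N\to\infty}\frac{\mathbf F(\beta,N)}{\beta N}=-\GP .
\]
\end{Theorem}

\subsection{The Dirac interaction at low temperature}

By Geman, Horowitz and Rosen \cite[Theorem 1]{GHR84}, for $i\ne j$ the image of
$\mu_i\otimes\mu_j$ under $(x,y)\mapsto x-y$ almost surely has a continuous
density $L^{(i,j)}_\beta$, the normalized \emph{intersection local time}. For
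$\lambda>0$ define
\begin{align*}
\mathcal G_{N,\beta}(\lambda)&=\log\E\exp\Big\{-\beta\sum_{i=1}^N\ip{W,\mu_i}
   -\lambda\beta\sum_{1\le i<j\le N}L_\beta^{(i,j)}(0)\Big\},\\
\chi_N^{(\delta_0)}(\lambda)&=\frac1N\inf_{h_1,\dots,h_N\in\Sph}
   \Big[\sum_{i=1}^Nq(h_i)+\lambda\sum_{1\le i<j\le N}\ip{h_i^2,h_j^2}\Big]
   =\chi_N(\lambda N\delta_0).
\end{align*}
The second theorem of \cite{AMV} is the case $\lambda=1$ of the next statement.

\begin{Theorem}\label{thm2}
Let $d\in\{2,3\}$ and let $W$ be as in Assumption~\ref{assumption}. For all
$N\in\N$ and $\lambda>0$,
\[
\lim_{\beta\to\infty}\frac1{\beta N}\mathcal G_{N,\beta}(\lambda)
=-\chi_N^{(\delta_0)}(\lambda).
\]
\end{Theorem}

\section{Background and motivation}\label{sec:background}

\subsection{The Gross--Pitaevskii formula and the diagram}

Lieb, Seiringer and Yngvason \cite{LSY00} derived the Gross--Pitaevskii formula
from the ground-state energy of a dilute trapped Bose gas, with the scattering
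length of $v$ as parameter. The energy $\chi_N^{(\otimes)}$ arises when only
product states are admitted, and the parameter then becomes the Born
approximation $\alpha_{\mathrm B}$. The model \eqref{Z} was introduced in
\cite{ABK06a} as the positive-temperature version of this restriction.
Theorem~\ref{thm1} says that the following diagram commutes:
\[
\begin{CD}
-\frac1{\beta N}\mathbf F(\beta,N) @>{\beta\to\infty}>> \chi_N^{(\otimes)}\\
@V{N\to\infty}VV @VV{N\to\infty}V\\
\chi^{(\otimes)}(\beta) @>{\beta\to\infty}>> \GP
\end{CD}
\]

\subsection{Comparison with the earlier proof}

The proof in \cite{AMV} takes the top and right arrows from \cite{ABK06a}. It
takes the left arrow, with a variational formula for $\chi^{(\otimes)}(\beta)$,
from the large deviation principle of \cite{ABK06b}. It then obtains the bottom
arrow by convex duality and entropy estimates for tilted diffusions. The Dirac
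interaction is treated separately. There the tools are the Donsker--Varadhan
principle and a superexponential approximation of the intersection local time,
proved through moments of all orders. Related approximations are in
\cite{KM13,Mor,Par26}.

Here we prove the top arrow uniformly in $N$ (Section~\ref{sec:uniform}) and the
right arrow by H\"older's inequality (Section~\ref{sec:GP}). The bottom arrow
then needs no argument of its own, and no formula for $\chi^{(\otimes)}(\beta)$
is required. Of the left arrow we need only the existence of the limit. A reader
who quotes this from \cite{ABK06b}, as \cite{AMV} does, can skip
Section~\ref{sec:fixed}, at the price of the stronger assumptions made there.
We do not reprove the large deviation principles of \cite{ABK06a,ABK06b}.

\subsection{Remarks and related literature}

\begin{Rem}[On the assumptions]\label{rem:assumptions}
In \cite{AMV}, $v$ is also continuous and square integrable, and $W$ is
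continuous on the connected set $\{W<\infty\}$. We read the last condition as in
\cite[Section 1.2.1]{ABK06a}, where this set is open and contains the origin.
The proof in \cite{AMV} likewise uses neighbourhoods of the origin inside it.
Some such convention is necessary. If $W=\infty$ near $0$, then
$\mathbf F=-\infty$. If $\{W<\infty\}$ consists of two balls joined by a
segment, then the paths see only one ball, while $\GP$ sees both. No regularity
of $\partial D$ is needed.
\end{Rem}

\begin{Rem}[On the origin of the ingredients]
An eigenvalue expansion already underlies the lower bound of
\cite[Theorem 1.7]{ABK06a}, for fixed $N$ and potentials of Kato class. What we
add is the pair of estimates in Lemma~\ref{lem:one}, which makes the spectral
argument two-sided and uniform. Reducing a nonlinear functional to finitely many
linear ones by compactness is a familiar device, both for intersection local
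times \cite{Che10} and in mean-field approximation \cite{CD16,Aus19}. The time
shift in Lemma~\ref{lem:norm} is standard for polaron-type functionals
(cf.\ \cite{DV83}), and the mean density in Lemma~\ref{lem:GP} is that of
\cite[Theorem 1.14]{ABK06a}. Lemma~\ref{lem:mf} combines Hoeffding's averaging
argument \cite{Hoe63} with the classical bound of a Gibbs marginal by a ratio of
partition functions (cf.\ \cite{CLMP92}). For large deviation principles in
mean-field models with measurable kernels, see \cite{LW20,HHMT}.
\end{Rem}

\section{Proof of Theorem \ref{thm1}}

Fix $g>0$, and let $\mathcal W_g$ be the set of even measurable $w\ge0$ with
$\|w\|_1\le g$. Constants $C$ depend only on $d$, $W$ and $g$. Choose
$h_0\in\Sph\cap C_c^\infty(D)$ and set
\[
R=q(h_0)+2g\|h_0\|_\infty^2 .
\]
For $w\in\mathcal W_g$ or $w=g\delta_0$, testing with $(h_0,\dots,h_0)$ gives
$\chi_N(w)<R$. So the infimum in \eqref{chi} may be restricted to tuples with
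$\sum_iq(h_i)\le RN$, which we call \emph{admissible}. Let $p_t$ be the heat
kernel. Since $d\le3$, Sobolev's inequality and $\|p_t\|_2=(8\pi t)^{-d/4}$ give
\begin{equation}\label{sob}
\|h\|_4^2+\|h\|_6^2\le C(1+q(h))\quad(h\in\Sph),\qquad
r:=\int_0^1p_t\dd t\in L^2(\R^d).
\end{equation}
Note that $\|r\|_1=1$. We write $B$ and $\mu$ for a single motion and its
occupation measure, and we use three textbook facts.

\begin{itemize}
\item \emph{Rellich's criterion} \cite[Theorem XIII.65]{RS78}. The sets
$\{h\in\Sph:q(h)\le a\}$ are compact in $L^2$. In particular, $q$ is lower
semicontinuous on $\Sph$ for the $L^2$ norm.
\item \emph{Khas'minskii's lemma} \cite{Kha59}. If $f\ge0$ and
$\sup_x\E_x\int_0^1f(B_t)\dd t\le\frac12$, then
$\sup_x\E_x\exp\int_0^1f(B_t)\dd t\le2$.
\item \emph{The Feynman--Kac formula}. For measurable
$V\colon\R^d\to[0,\infty]$, the operators
$T_tf(x)=\E_x[\e^{-\int_0^tV(B_u)\dd u}f(B_t)]$, $t>0$, form the self-adjoint
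semigroup on $L^2$ of the closed form $\|\nabla h\|_2^2+\ip{V,h^2}$. They vanish
on the orthogonal complement of the form domain. For bounded $V$ see
\cite[Section 6]{Sim79}. The general case follows from $V\wedge n\uparrow V$ and
monotone convergence of forms \cite{Sim78}.
\end{itemize}

Fix $s=7/8$; all that matters is $d/4<s<1$. For functions and finite measures we
use the norms
$\|\nu\|_{H^a}^2=(2\pi)^{-d}\int(1+|\xi|^2)^a|\widehat\nu(\xi)|^2\dd\xi$.

\begin{Lemma}\label{lem:norm}
There is $\theta>0$ such that
$\E\exp\{\theta\beta\|\mu\|_{H^{-s}}^2\}\le4^\beta$ for all $\beta\ge1$.
\end{Lemma}

\begin{proof}
The kernel $G=\Gamma(s)^{-1}\int_0^\infty t^{s-1}\e^{-t}p_t\dd t\ge0$ has
Fourier transform $(1+|\xi|^2)^{-s}$, so $G\in L^2$. We have
\[
\beta\|\mu\|_{H^{-s}}^2=\frac1\beta\int_0^\beta\!\!\int_0^\beta G(B_t-B_u)\dd t\dd u
\le\frac1\beta\int_0^\beta\Big(\int_0^\beta2G(B_{u+t}-B_u)\dd t\Big)\dd u .
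\]
The law of the inner integral does not depend on $u$. By Jensen's inequality in
$u$, the expectation in question is at most
$\E\exp\int_0^\beta2\theta G(B_t)\dd t$. Choose $\theta$ with
$2\theta\|G\|_2\|r\|_2=\frac12$. Then Khas'minskii's lemma applies to
$2\theta G$, and the Markov property gives the bound
$2^{\lceil\beta\rceil}\le4^\beta$.
\end{proof}

\subsection{The zero-temperature limit, uniformly in $N$}\label{sec:uniform}

The precise form of \eqref{goal} is as follows.

\begin{Theorem}\label{thm3}
As $\beta\to\infty$,
\[
\eta_g(\beta):=\sup_{N\in\N}\ \sup_{w\in\mathcal W_g}
\Big|\frac1{\beta N}\log Z_{N,\beta}(w)+\chi_N(w)\Big|\longrightarrow0 .
\]
\end{Theorem}

We first treat one path in a potential $U$. Put
$z_\beta(U)=\E\,\e^{-\beta\ip{W+U,\mu}}$.

\begin{Lemma}\label{lem:one}
There are a constant $\kappa\ge1$ and, for each $\eps>0$, a finite set
$\Hc_\eps\subset\Sph$ of functions bounded by $\e^R$, with the following
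property. For all $\beta\ge1$ and all $U\ge0$ with $\|U\|_1\le2g$,
\begin{align}
z_\beta(U)&\ge\e^{-\kappa}\,\e^{-\beta q(h)-\beta\ip{U,\,h^2+\kappa r/\beta}}
   \qquad\text{for every }h\in\Sph,\label{low}\\
z_\beta(U)&\le C\beta^d\,\e^{\eps\beta\|U\|_{H^{-s}}}
   \sum_{h\in\Hc_\eps}\e^{-\beta q(h)-\beta\ip{U,h^2}}.\label{up}
\end{align}
\end{Lemma}

\begin{proof}
Let $T_t$ be the semigroup of $V=W+U$, and let
$\Lambda=\inf_{h\in\Sph}[q(h)+\ip{U,h^2}]$. Testing with $h_0$ gives
$0\le\Lambda\le R$. By Rellich's criterion and Fatou's lemma there is a
minimizer $\psi$, which we may take nonnegative. Thus
$\|T_t\|_{2\to2}=\e^{-t\Lambda}$ and $T_t\psi=\e^{-t\Lambda}\psi$ almost
everywhere. Moreover,
\begin{equation}\label{smooth}
|T_1f(x)|\le\|p_1\|_2\|f\|_2\le\|f\|_2\qquad\text{for every }x .
\end{equation}
Hence $\psi=\e^\Lambda T_1\psi\le\e^R$ almost everywhere. So $\psi$ lies in the
set
\[
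\Hc=\{h\in\Sph:\ q(h)\le R,\ 0\le h\le\e^R\},
\]
which is compact in $L^2$ and does not depend on $U$.

\smallskip\noindent
\emph{Proof of \eqref{low}.}
The linear functional $h\mapsto\E[\e^{-\int_0^1W(B_t)\dd t}h(B_1)]$ is
continuous on $L^2$. It is strictly positive on $\Hc$. Indeed, each $h\in\Hc$
vanishes almost everywhere outside $D$. It is therefore positive on a subset of
positive measure of some connected open $D'$ with $0\in D'\Subset D$. On $D'$
the trap is bounded and the Dirichlet heat kernel is positive. By compactness,
the functional has a minimum $c>0$ on $\Hc$.

Let $X=\e^{-\int_0^1W(B_t)\dd t}\psi(B_1)$ and $Y=\int_0^1U(B_t)\dd t$. Then
$X\le\e^R$, $\E X\ge c$ and $\E Y=\ip{U,r}$. Jensen's inequality with the weight
$X/\E X$ gives
\[
T_1\psi(0)=\E[X\e^{-Y}]\ge c\exp\{-c^{-1}\e^R\ip{U,r}\}.
\]
Furthermore,
$\e^Rz_\beta(U)\ge T_1T_{\beta-1}\psi(0)\ge\e^{-\beta\Lambda}T_1\psi(0)$.
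Since $\Lambda\le q(h)+\ip{U,h^2}$ for every $h\in\Sph$, we obtain \eqref{low}
with $\kappa=\e^R/c$.

\smallskip\noindent
\emph{Proof of \eqref{up}.}
Let $f$ be the indicator of the ball $\{|x|\le\beta^2\}$. By \eqref{smooth} and
$\Lambda\le R$,
\begin{equation}\label{spectral}
z_\beta(U)\le T_1T_{\beta-1}f(0)+\P(|B_\beta|>\beta^2)
\le\e^{-(\beta-1)\Lambda}\|f\|_2+C\e^{-\beta^3/8}
\le C\beta^d\e^{-\beta\Lambda}.
\end{equation}
The functions in $\Hc$ are bounded in $L^\infty$ and in $H^1$, so their squares
are bounded in $H^1$. Hence, for $h,k\in\Hc$,
\[
\|h^2-k^2\|_{H^s}\le\|h^2-k^2\|_2^{1-s}\|h^2-k^2\|_{H^1}^s\le C\|h-k\|_2^{1-s}.
\]
Cover $\Hc$ by finitely many compact subsets on each of which the right-hand
side is at most $\eps$. Let $\Hc_\eps$ consist of one minimizer of $q$ from each
subset. If $h\in\Hc_\eps$ comes from a subset containing $\psi$, then the
duality of $H^{-s}$ and $H^s$ gives
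\[
\Lambda=q(\psi)+\ip{U,\psi^2}\ge q(h)+\ip{U,h^2}-\eps\|U\|_{H^{-s}}.
\]
Inserting this into \eqref{spectral} proves \eqref{up}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
For $0\le i\le N$, let
\[
H_i=H_i(f_1,\dots,f_i)=\sum_{j>i}\ip{W,\mu_j}
   +\Phi_w(f_1,\dots,f_i,\mu_{i+1},\dots,\mu_N)
\]
be the energy after the first $i$ paths have been replaced by deterministic
functions $f_j\ge0$. Thus $Z_{N,\beta}(w)=\E\,\e^{-\beta H_0}$ and
$H_N=\Phi_w(f_1,\dots,f_N)$. Since $w$ is even,
\[
H_{i-1}=\ip{W+U_i,\mu_i}+H_i',\qquad H_i=\ip{U_i,f_i}+H_i',\qquad
U_i=\frac1N\,w*\Big(\sum_{j<i}f_j+\sum_{j>i}\mu_j\Big),
\]
where $U_i$ and $H_i'\ge0$ involve neither $B^{(i)}$ nor $f_i$. Integrating
$\e^{-\beta H_{i-1}}$ over $B^{(i)}$ alone therefore gives
$z_\beta(U_i)\e^{-\beta H_i'}$.

\smallskip\noindent
\textbf{Lower bound.}
Let $\beta\ge\kappa$, let $(h_1,\dots,h_N)$ be admissible, and take
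$f_j=h_j^2+\kappa r/\beta$. Then $\|U_i\|_1\le2g$, and \eqref{low} gives
$\E\,\e^{-\beta H_{i-1}}\ge\e^{-\kappa-\beta q(h_i)}\,\E\,\e^{-\beta H_i}$.
After $N$ steps,
\[
\frac1\beta\log Z_{N,\beta}(w)\ge-\frac{\kappa N}\beta-\sum_{i=1}^Nq(h_i)
   -\Phi_w(f_1,\dots,f_N).
\]
By Young's inequality and \eqref{sob},
\[
\ip{w*f_j,f_i}-\ip{w*h_j^2,h_i^2}
\le\frac{g\kappa}\beta\|r\|_2\big(\|f_j\|_2+\|h_i^2\|_2\big)
\le\frac C\beta\big(1+q(h_i)+q(h_j)\big).
\]
Hence $\Phi_w(f_1,\dots,f_N)\le\Phi_w(h_1^2,\dots,h_N^2)+CN/\beta$. Optimizing
over admissible tuples yields
\begin{equation}\label{LB}
\frac1{\beta N}\log Z_{N,\beta}(w)\ge-\chi_N(w)-\frac C\beta .
\end{equation}

\smallskip\noindent
\textbf{Upper bound.}
Let $K=(R+\log4)/\theta$, and for $0\le i\le N$ consider the events
\[
A_i=\Big\{\sum_{j>i}\|\mu_j\|_{H^{-s}}^2\le KN\Big\}.
\]
They increase with $i$, the event $A_i$ does not involve $B^{(i)}$, and $A_N$ is
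certain. By Lemma~\ref{lem:norm}, independence and Markov's inequality,
$\P(A_0^c)\le\e^{-\beta NR}\le\e^{-\beta N\chi_N(w)}$.

Suppose that $f_j=h_j^2$ with $h_j\in\Hc_\eps$ for $j<i$. Then $\|U_i\|_1\le g$
and $\|f_j\|_{H^{-s}}\le\|f_j\|_2\le\e^R$. Since $|\widehat w|\le g$, on $A_i$
we have $\|U_i\|_{H^{-s}}\le K':=g(\e^R+\sqrt K)$. So \eqref{up} gives
\[
\E\big[\one_{A_{i-1}}\e^{-\beta H_{i-1}(h_1^2,\dots,h_{i-1}^2)}\big]
\le C\beta^d\e^{\eps\beta K'}\sum_{h_i\in\Hc_\eps}\e^{-\beta q(h_i)}\,
   \E\big[\one_{A_i}\e^{-\beta H_i(h_1^2,\dots,h_i^2)}\big].
\]
After $N$ steps we reach a sum over $\Hc_\eps^N$, and by \eqref{chi} each of its
terms is at most $\e^{-\beta N\chi_N(w)}$. Adding $\P(A_0^c)$, we find
\begin{equation}\label{UB}
\frac1{\beta N}\log Z_{N,\beta}(w)
\le-\chi_N(w)+\eps K'+\frac{\log(C\beta^d|\Hc_\eps|)}\beta .
\end{equation}
The errors in \eqref{LB} and \eqref{UB} depend on neither $N$ nor $w$, and $K'$
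does not depend on $\eps$. Let $\beta\to\infty$ and then $\eps\downarrow0$.
\end{proof}

\subsection{The many-particle limit at zero temperature}\label{sec:GP}

\begin{Lemma}\label{lem:GP}
For every $N$ and every $w\in\mathcal W_g$ with $\|w\|_1=g$,
\begin{equation}\label{delta}
|\chi_N(w)-\chi_N(g\delta_0)|\le C\int_{\R^d}(|x|\wedge1)\,w(x)\dd x .
\end{equation}
If $g=8\pi\alpha_{\mathrm B}$, then also
$0\le\GP-\chi_N(g\delta_0)\le CN^{-1/2}$. Consequently
$\chi_N^{(\otimes)}\to\GP$.
\end{Lemma}

\begin{proof}
For $h,k\in\Sph$, H\"older's inequality and \eqref{sob} give
\[
|\ip{k^2(\cdot-x)-k^2,h^2}|\le2\|h\|_6^2\|k\|_6\|k(\cdot-x)-k\|_2
\le C(|x|\wedge1)(1+q(h))(1+q(k)).
\]
Integrating against $w$ and summing over the pairs of an admissible tuple proves
\eqref{delta}.

Tuples $(\phi,\dots,\phi)$ show that $\chi_N(g\delta_0)\le\GP$. Conversely,
given an admissible tuple, set $\phi=(\frac1N\sum_ih_i^2)^{1/2}\in\Sph$. The
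Cauchy--Schwarz inequality gives
$|\nabla\phi|^2\le\frac1N\sum_i|\nabla h_i|^2$, so
\[
\frac1N\sum_iq(h_i)+\frac g{N^2}\sum_{i<j}\ip{h_i^2,h_j^2}
\ge q(\phi)+\frac g2\|\phi\|_4^4-\frac g{2N^2}\sum_i\|h_i\|_4^4 .
\]
The first two terms on the right add up to at least $\GP$. For the third, use
$\|h_i\|_4^4\le\|h_i\|_2\|h_i\|_6^3\le C(1+q(h_i))^{3/2}$ and
$\sum_i(1+q(h_i))^{3/2}\le((1+R)N)^{3/2}$.

For $w=w_N$, the integral in \eqref{delta} equals
$\int(N^{-1}|x|\wedge1)\,v(|x|)\dd x$, which tends to $0$ by dominated
convergence. This gives the last assertion.
\end{proof}

\subsection{The many-particle limit at fixed temperature}\label{sec:fixed}

It remains to see that the inner limit $N\to\infty$ exists. This is an instance
of a general fact about repulsive mean-field models.

\begin{Lemma}\label{lem:mf}
Let $X_1,X_2,\dots$ be i.i.d. For a symmetric kernel $k\ge0$ with
$\|k\|:=\E|k(X_1,X_2)|<\infty$, put
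\[
a_N(k)=-\log\E\exp\Big\{-\frac1N\sum_{1\le i<j\le N}k(X_i,X_j)\Big\}.
\]
If such kernels satisfy $\|k_N-k\|\to0$, then $a_N(k_N)/N$ has a finite limit.
\end{Lemma}

\begin{proof}
By Jensen's inequality, $0\le a_N(k)\le N\|k\|$. Split $N=n+m$ indices uniformly
at random into groups of sizes $n$ and $m$. Give pairs within these groups the
weights $1/n$ and $1/m$ respectively, and all other pairs the weight $0$. Each
pair has mean weight $\frac{N-2}{N(N-1)}\le\frac1N$. Jensen's inequality for the
random splitting thus gives $a_{n+m}(k)\ge a_n(k)+a_m(k)$. By Fekete's lemma,
$a_N(k)/N$ converges to $a(k):=\sup_Na_N(k)/N$. For fixed $m$, we have
$a_N(k_N)\ge\lfloor N/m\rfloor a_m(k_N)$ and $a_m(k_N)\to a_m(k)$. Hence
$\liminf_Na_N(k_N)/N\ge a(k)$.

For the converse, write $a_n=a_n(k)$. As $a_n\le n\|k\|$, infinitely many $n$
satisfy $a_n-a_{n-2}\le2\|k\|+1$. For such $n$, consider the Gibbs measure with
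density $\exp\{a_n-\frac1n\sum_{i<j\le n}k(X_i,X_j)\}$. Drop the terms
containing $X_1$ or $X_2$, and apply Jensen's inequality to
$x\mapsto x^{(n-2)/n}$. This shows that the marginal density of $(X_1,X_2)$ is
at most
\[
\exp\Big\{a_n-\frac{n-2}n\,a_{n-2}\Big\}\le M:=\e^{4\|k\|+1}.
\]
Jensen's inequality under the Gibbs measure now gives
$a_n(k_N)\le a_n+nM\|k_N-k\|$. Dividing by $n$ and letting $n\to\infty$ along
these values, we obtain
\[
a_N(k_N)/N\le a(k_N)\le a(k)+M\|k_N-k\|.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:exists}
For every $\beta>0$, the sequence $\mathbf F(\beta,N)/N$ has a finite limit.
\end{Lemma}

\begin{proof}
Let $g=8\pi\alpha_{\mathrm B}$, $k_N(B^{(1)},B^{(2)})=\beta\ip{w_N*\mu_2,\mu_1}$
and $\rho=\frac1\beta\int_0^\beta p_t\dd t\in L^2(\R^d)$. By the Markov
property, $\E[\mu\otimes\mu]$ has a density
$\sigma(x,y)\le(\rho(x)+\rho(y))\rho(x-y)$, so $\sigma\in L^2(\R^{2d})$. Since
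$g^{-2}w_N\otimes w_{N'}$ is an approximate identity,
\[
\E[k_Nk_{N'}]=\beta^2\ip{(w_N\otimes w_{N'})*\sigma,\sigma}
\longrightarrow\beta^2g^2\|\sigma\|_2^2\qquad(N,N'\to\infty).
\]
Thus $(k_N)$ is Cauchy in $L^2(\P)$. We have $z_\beta(0)>0$ because $W$ is
bounded near $0$. Let the $X_i$ be independent paths with law
$z_\beta(0)^{-1}\e^{-\beta\ip{W,\mu}}\dd\P$. This density is bounded, so
$k_N(X_1,X_2)$ converges in $L^1$. As
$\mathbf F(\beta,N)=N\log z_\beta(0)-a_N(k_N)$, Lemma~\ref{lem:mf} applies.
\end{proof}

\subsection{Conclusion}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Take $g=8\pi\alpha_{\mathrm B}$, so that $w_N\in\mathcal W_g$ for all $N$. The
two inner limits exist by Theorem~\ref{thm3} and Lemma~\ref{lem:exists}.
Moreover,
\[
\Big|\frac{\mathbf F(\beta,N)}{\beta N}+\GP\Big|
\le\eta_g(\beta)+\big|\chi_N^{(\otimes)}-\GP\big|.
\]
The first term on the right depends only on $\beta$ and tends to $0$ by
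Theorem~\ref{thm3}. The second depends only on $N$ and tends to $0$ by
Lemma~\ref{lem:GP}. Hence both iterated limits and the joint limit equal $-\GP$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Fix $N$ and $\lambda$, and take $g=\lambda N$. Then $gp_t\in\mathcal W_g$, so
\begin{equation}\label{last}
\Big|\frac1{\beta N}\log Z_{N,\beta}(gp_t)+\chi_N(gp_t)\Big|\le\eta_g(\beta)
\qquad\text{for all }t>0 .
\end{equation}
Let $t\downarrow0$ with $\beta$ fixed. Each $L^{(i,j)}_\beta$ is continuous and
compactly supported, so almost surely
\[
\Phi_{gp_t}(\mu_1,\dots,\mu_N)=\lambda\sum_{i<j}\ip{p_t,L_\beta^{(i,j)}}
\longrightarrow\lambda\sum_{i<j}L_\beta^{(i,j)}(0).
\]
Bounded convergence gives
$\log Z_{N,\beta}(gp_t)\to\mathcal G_{N,\beta}(\lambda)$, and \eqref{delta}
gives $\chi_N(gp_t)\to\chi_N^{(\delta_0)}(\lambda)$. Therefore \eqref{last}
implies
\[
\Big|\frac1{\beta N}\mathcal G_{N,\beta}(\lambda)
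+\chi_N^{(\delta_0)}(\lambda)\Big|\le\eta_g(\beta),
\]
and Theorem~\ref{thm3} completes the proof.\qed

\end{document}
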